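\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
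\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fz}{\mathfrak z}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Conical integrable systems and Hitchin moduli spaces]{Conical integrable systems and Hitchin moduli spaces:\\ failure of modularity in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Modularity Conjecture predicts that ALG gravitational instantons are Hitchin moduli spaces. In higher dimensions, ALG models become conical integrable systems, and the corresponding question is whether the Seiberg--Witten system of every interacting $\mathcal N=2$ superconformal theory is a Hitchin system. We show that the answer is no. The systems of the conformal quivers of finite or affine type $E_6,E_7,E_8$ with large ranks, which describe periodic monopoles and doubly periodic instantons, are not isogenous to any Hitchin system. This holds for every curve, every reductive group, and all tame, wild or twisted singularities. We prove the same for the system of the threefold singularity $x^2+y^3+z^7+w^{41}$. Its general fiber is moreover not isogenous to any product of Jacobians, Prym varieties, and generalized Prym varieties of Weyl group covers of the line, which excludes the usual monopole and instanton descriptions as well.
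\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a complex reductive group $G$ and a compact Riemann surface $C$, and prescribe the singular behavior of a Higgs field at finitely many points of $C$. The poles may be tame or wild, and $G$ may be twisted by outer automorphisms. The resulting Hitchin moduli space is an algebraic integrable system: the invariant polynomials of the Higgs field define a proper map to an affine base, whose general fiber is a Lagrangian abelian variety. An integrable system determines a special K\"ahler metric on the regular part of its base, and a semiflat hyperK\"ahler metric on the union of its smooth fibers \cite{DW,Freed}. The semiflat metric is the model at infinity for Hitchin's $L^2$ metric.

\bigskip

\noindent\emph{Modularity in dimension four:} Boalch's Modularity Conjecture says that all ALG and ALG$^*$ gravitational instantons come from this construction; see \cite[Conjecture 1.2]{FMSW} and \cite{Boalch}. Fredrickson, Mazzeo, Swoboda and Weiss \cite{FMSW} computed the periods of the Hitchin moduli spaces of type $D_4$ and showed that these fill an open dense part of the period domain. Dimakis, Fredrickson and Yae \cite{DFY} extended the period computation to other parabolic moduli spaces. Recent preprints of Cao \cite{Cao1,Cao2} prove the conjecture for the other ten types.

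\bigskip

\noindent\emph{Modularity in higher dimensions:} An ALG model is the semiflat metric of a scale-invariant integrable system over a one-dimensional base. Over bases of higher dimension, scale-invariant or \emph{conical} systems arise in gauge theory, and as the Seiberg--Witten geometries of four-dimensional $\mathcal N=2$ superconformal theories. The theories of class $\mathcal S$ are described by Hitchin systems \cite{Gaiotto,GMN}. Nekrasov and Pestun \cite[\S1]{NP} ask whether Hitchin systems account for all reasonable Seiberg--Witten systems. They solve the conformal quiver theories, which are labelled by finite or affine ADE diagrams, and identify the phase spaces with moduli spaces of singular monopoles on $\R^2\times S^1$ and of instantons on $\R^2\times T^2$. In types $A$ and $D$, a Nahm transform turns these into Hitchin systems; see also \cite{CK}. In type $E$ they find no such description.

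\begin{question}\label{question}
Is the Seiberg--Witten system of every interacting $\mathcal N=2$ superconformal theory a Hitchin system? In particular, is this true for the quiver theories of type $E$?
\end{question}

The difficulty is that one integrable system can have many Hitchin descriptions, with different groups, curves and poles, and the scaling symmetry need not be visible in them. To cover all descriptions at once we isolate two properties of Hitchin systems which do not refer to the poles. A conical system with these properties is said to be \emph{of Hitchin type} (Definition \ref{def:hitchintype}). We prove two main results, stated here before the examples have been defined.

\begin{thm}[cf.\ Theorem \ref{thm:quiver}]\label{thm:introquiver}
Consider a conformal quiver of finite or affine type $E_6$, $E_7$ or $E_8$, with gauge group $\prod_i \mathrm{SU}(v_i)$ and all $v_i\geq57$. For every value of the couplings, its conical system is not of Hitchin type.
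\end{thm}

So Question \ref{question} has a negative answer, with counterexamples of arbitrarily large dimension. No Nahm transform, and no other holomorphic symplectic isomorphism, can identify these spaces of exceptional monopoles and instantons with moduli spaces of Higgs bundles on a curve.

One could try to rescue modularity by admitting monopoles and instantons alongside Higgs bundles. Our second example rules this out. It is one of the systems attached to threefold singularities by Shapere--Vafa \cite{SV} and Xie--Yau \cite{XY}.

\begin{thm}[cf.\ Theorem \ref{thm:BP}]\label{thm:introBP}
Let $A_u$, for general $u\in\C^{240}$, be the fibers of the conical system of the singularity $x^2+y^3+z^7+w^{41}=0$.
\begin{enumerate}
\item This system is not of Hitchin type.
\item Fix abelian varieties $R$ and $R'$. For almost every $u$, there is no isogeny between $A_u\times R$ and $P\times R'$ with $P$ a product of Jacobians, Prym varieties of double covers, and generalized Prym varieties of Weyl group covers of $\CP^1$.
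\end{enumerate}
\end{thm}

Part (2) applies on every open subset of the base and does not involve the symplectic form. The abelian varieties listed there include the general fibers of Beauville--Mukai systems and of relative Prym systems. They also include, for any structure group, the fibers in the spectral description of periodic monopoles \cite{HM02,NP} and of principal bundles on elliptic surfaces over $\CP^1$ \cite{Don97}, such as compactified ALG spaces. The base in Theorem \ref{thm:introBP} has no coordinate of weight two. In physical terms the theory is isolated, so it is not a conformal gauging of class $\mathcal S$ theories either.

These are theorems about integrable systems. We do not construct complete hyperK\"ahler metrics; we show that no completion of these systems is a Hitchin moduli space (Proposition \ref{prop:completion}). We do not decide whether there is a counterexample with smooth complete total space, and we have not optimized the number $57$.

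\subsection{Conical systems}\label{sec:conical}

A \emph{conical system} consists of the following data:
\begin{itemize}
\item a vector space $B=\C^n$, with a $\C^\times$-action under which the coordinates have integer weights greater than one;
\item a polarized abelian scheme $A\to B^\circ$ over a nonempty invariant Zariski open set, with a lift of the action;
\item a holomorphic section $\lambda$ of weight one of the flat bundle $H^1(A_b,\C)$, such that $\xi\mapsto\nabla_\xi\lambda$ is an isomorphism $T_bB\to H^{1,0}(A_b)$ for all $b\in B^\circ$.
\end{itemize}
Then $A$ is the quotient of $T^*B^\circ$ by the lattice of closed forms $d\int_\gamma\lambda$, so it is holomorphic symplectic. The special K\"ahler metric is the Hodge norm $g(\xi,\xi)=\|\nabla_\xi\lambda\|^2$, and
\begin{equation}\label{eq:scaling}
s^*g=|s|^2g,\qquad s\in\C^\times .
\end{equation}
One can allow rational weights, and then $n=1$ gives the seven types of ALG model. Our examples have integer weights.

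\subsection{Why no Hitchin description?}

We describe the idea informally. The size of the Higgs field grows at most linearly with the special K\"ahler distance. Hence an invariant polynomial of degree $d$ only sees coordinates of weight at most $d$. For exceptional groups $d\leq30$. If we freeze the coordinates of weight at most $30$, only the classical factors of $G$ can still vary, and these produce Jacobians and Prym varieties of double covers.

In our examples, enough freedom remains to split off a general abelian sixfold in a degeneration while the rest of the limit stays fixed. Sixfolds have $21$ moduli, and we show that Prym varieties can supply at most $18$ of them, however large the fixed factor is. In the second example we can also split off the Jacobian of a general curve of genus $17$. Such a curve has gonality $10$, which is too large for a local system of rank at most $8$ on $\CP^1$.

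The main external input is the theorem of Alexeev, Donagi, Farkas, Izadi and Ortega \cite{ADFIO}, conjectured by Kanev, that a general abelian sixfold comes from a $W(E_6)$-cover of the line. The use of degenerations to show that an intermediate Jacobian is not a Jacobian goes back to Beauville \cite{Beauville}, following \cite{CG}. Degenerations and infinitesimal variations of Hodge structure were applied to isogenies of Jacobians in \cite{BP,MNP}. The bound on weights by degrees is familiar for the standard scaling action on a Hitchin base; here it is proved for an arbitrary one.

\subsection{Organization of the Paper}

\begin{enumerate}
\item[\S\ref{sec:hitchintype}] We define systems of Hitchin type, and show that along a suitable affine subspace their fibers are Prym varieties up to constant factors.
\item[\S\ref{sec:fixedpart}] We prove the two obstructions, for abelian sixfolds and for Jacobians of genus $17$.
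\item[\S\ref{sec:bubbles}] We realize these abelian varieties by polynomial maps, which we call bubbles.
\item[\S\ref{sec:quiver}] We insert bubbles into the quiver systems and prove Theorem \ref{thm:introquiver}.
\item[\S\ref{sec:BP}] We insert bubbles into the deformations of $x^2+y^3+z^7+w^{41}$ and prove Theorem \ref{thm:introBP}.
\end{enumerate}

\section{Systems of Hitchin type}\label{sec:hitchintype}

In this section we record the two properties of Hitchin systems that we use. The main result is Proposition \ref{prop:slice}.

\subsection{Prym varieties}

Let $\cK$ be the free abelian group on the isogeny classes of simple complex abelian varieties. Every abelian variety $P$ has a class $[P]\in\cK$, which determines it up to isogeny.

Let $\LL$ be a $\Q$-local system with finite monodromy on the complement of a finite set in a compact Riemann surface $X$. Write $L$ for its fiber, and let $\widetilde X\to X$ be a smooth Galois cover, with group $H$, which trivializes it. The \emph{generalized Prym variety} $P(\LL)$ is defined up to isogeny by
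\[
H^1(P(\LL),\Q)=\bigl(H^1(\widetilde X,\Q)\otimes L\bigr)^H=H^1(X,j_*\LL),
\]
where $j$ is the inclusion of the punctured surface. For a Weyl group cover we take $L$ to be the reflection representation.

By a \emph{Prym variety} we mean the image of $1-\sigma$ on $\Jac(\Sigma)$, where $\sigma$ is an involution of a smooth projective curve $\Sigma$, possibly disconnected. These are exactly the products of Jacobians and of Prym varieties of connected double covers, which may be ramified. If the monodromy of $\LL$ acts by signed permutations of a basis, then $P(\LL)$ is isogenous to a Prym variety: take for $\Sigma$ the cover whose fiber consists of the basis vectors and their negatives. We set
\begin{align*}
\cP&=\{\text{classes of Prym varieties}\}\subset\cK,\\
\cE&=\{\text{finite sums of classes }[P(\LL)]\text{ with }X=\CP^1\text{ and }\operatorname{rank}\LL\leq8\}\subset\cK .
\end{align*}
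The generalized Prym variety of any Weyl group cover of $\CP^1$ has class in $\cP+\cE$. Indeed, in classical types the reflection representation is a signed permutation representation, up to a trivial summand which contributes nothing on $\CP^1$. In exceptional types it has rank at most $8$.

\subsection{Spectral data}

Let $C$ be a compact connected Riemann surface and $C^\times$ the complement of a finite set. Let $\ft_\Q$ be the rational Cartan subalgebra of a reductive group, with complexification $\ft$ and Weyl group $W$. A \emph{twist} is a homomorphism $\pi_1(C^\times)\to\GL(\ft_\Q)$ with finite image which permutes the simple roots and the simple coroots. A \emph{spectral datum} is a holomorphic section $a$ of the twisted bundle $(\ft\otimes K_C)/W$ over $C^\times$, meromorphic at the punctures.

Away from finitely many points, $a$ lifts locally to a $\ft$-valued holomorphic one-form $\phi$ with constant stabilizer $W_\phi$. The fixed spaces $\ft_\Q^{W_\phi}$ form a local system $\LL_a$ with finite monodromy. For a generically regular semisimple Higgs field, $W_\phi$ is trivial and $\LL_a$ is the usual local system of the cameral cover.

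\begin{defn}\label{def:hitchintype}
A conical system is \emph{of Hitchin type} if there are a curve, a reductive group, a twist, and spectral data $a_b$ depending holomorphically on $b\in B$, such that the following hold for $b$ in the complement $B^1\subset B^\circ$ of a proper analytic subset.
\begin{enumerate}
\item[(H1)] The class $[A_b]-[P(\LL_{a_b})]\in\cK$ does not depend on $b$.
\item[(H2)] For some coordinate disk $\DD\Subset C^\times$ and some constant $M$ independent of $b$,
\[
\int_\DD|\del_\xi\phi|^2\leq M\,g(\xi,\xi)\qquad\text{for all }\xi\in T_bB .
\]
\end{enumerate}
The integrand is computed from local lifts $\phi$ of $a$ and a $W$-invariant norm. It is defined off a proper analytic subset of $B\times\DD$.
\end{defn}

We use the term \emph{Hitchin moduli space} for a moduli space of Higgs bundles, with any boundary conditions at the punctures, which has the usual abelianization \cite{Hitchin,Markman,Don95,DG,HM98}. This means two things. The general fiber of the Hitchin map is isogenous to $P(\LL_a)$. The special coordinates are the periods of $\phi$, so that the special K\"ahler norm of $\xi$ is a constant multiple of the $L^2$ norm of $\del_\xi\phi$ on the normalized cameral curve. The Seiberg--Witten geometry of a class $\mathcal S$ theory is defined in the same way \cite{GMN}.

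A \emph{completion} of a conical system is a normal variety, with a holomorphic symplectic form on its smooth locus and a proper surjection to $B$ with connected fibers, which over a dense Zariski open set is a Lagrangian torsor under a system isogenous to $A$.

\begin{prop}\label{prop:completion}
If some completion of a conical system is isomorphic to a Hitchin moduli space as a holomorphic symplectic space, then the system is of Hitchin type.
\end{prop}

\begin{proof}
The Hitchin map is constant on the compact connected fibers over $B$, so it descends to a holomorphic family $a_b$. The two fibrations agree after Stein factorization, since each is the Remmert reduction. This gives (H1). Contraction with the symplectic form gives the same map $T_bB\to H^{1,0}(A_b)$ on both sides. So the two special K\"ahler metrics are Hodge norms for two polarizations of one variation of Hodge structure. The polarizations differ by a flat endomorphism, which has constant eigenvalues. Hence the metrics are uniformly equivalent, and (H2) follows.
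\end{proof}

\subsection{Growth of the Hitchin map}

Trivialize the twist and $K_C$ over $\DD$.

\begin{lem}\label{lem:growth}
For a system of Hitchin type, let $p$ be a homogeneous $W$-invariant polynomial of degree $d$ on $\ft$, and let $w\in\DD$. Then $b\mapsto p(a_b(w))$ is a polynomial of weighted degree at most $d$.
\end{lem}

\begin{proof}
Take a general $b\in B^1$, so that (H2) applies at $s\cdot b$ for all $s\in\C^\times$ outside a discrete set. By \eqref{eq:scaling}, each ray $r\mapsto re^{i\vartheta}\cdot b$ has the same constant speed $c(b)$.

Fix a point of $\DD$. Along such a ray, the value of $a$ at this point has a continuous lift to $\ft$ which is piecewise given by Puiseux series, and is therefore absolutely continuous. Minkowski's integral inequality and (H2) give, for $r\geq1$,
\[
\|\phi_{re^{i\vartheta}\cdot b}\|_{L^2(\DD)}\leq\|\phi_{e^{i\vartheta}\cdot b}\|_{L^2(\DD)}+M^{1/2}c(b)\,(r-1).
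\]
The function $|p(a)|^{2/d}$ is subharmonic on $\DD$ and bounded by a multiple of $|\phi|^2$. By the mean value inequality, $|p(a_{s\cdot b}(w))|=O(|s|^d)$ as $s\to\infty$. So the entire function $s\mapsto p(a_{s\cdot b}(w))$ is a polynomial of degree at most $d$. Thus the weighted homogeneous components of $p(a_b(w))$ of degree greater than $d$ vanish at general $b$, and hence identically.
\end{proof}

A \emph{slice} is an affine subspace of $B$ obtained by fixing the values of all coordinates of weight at most $30$.

\begin{prop}\label{prop:slice}
If a conical system is of Hitchin type, there are a slice $S$ and a class $\kappa\in\cK$ such that $[A_b]+\kappa\in\cP$ for all $b$ in a nonempty open subset of $S\cap B^\circ$.
\end{prop}

\begin{proof}
Write $\ft_\Q=\ft'\oplus\ft''$, where $\ft''$ is the sum of the simple factors with Coxeter number greater than $30$, and $\ft'$ is the sum of the center and the other factors. The twist preserves this decomposition, so $a=(a',a'')$ and $\LL_a=\LL'\oplus\LL''$. Let $S$ be a slice through a point of $B^1$. The basic invariants of $\ft'$ have degree at most $30$. By Lemma \ref{lem:growth} and the identity theorem on $C^\times$, the datum $a'$ is constant along $S$. So is $P(\LL')$.

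The factors of $\ft''$ are classical, and none is of type $D_4$. Embed $\ft''$ in $\Q^N$ by the standard realizations, with type $A_{m-1}$ inside $\Q^m$. Then $W$ and the twist act by signed permutations. The orthogonal complement $\fz$ of $\ft''$ is fixed by $W$, so it defines a local system independent of $b$.

The group $W_\phi$ is generated by reflections. Its fixed space in $\Q^N$ is therefore cut out by equations $x_i=\pm x_j$ and $x_i=0$. Such a space has a basis of vectors with disjoint supports and entries in $\{0,\pm1\}$, unique up to order and signs. Hence $\LL''\oplus\fz$ has signed permutation monodromy, and $[P(\LL'')]+[P(\fz)]\in\cP$. Now apply (H1) on $S\cap B^1$.
\end{proof}

\section{Prym varieties with a fixed part}\label{sec:fixedpart}

In this section we show that membership in $\cP$ or $\cE$ passes to limits. We then find abelian varieties which are not in these classes even after a fixed factor is added.

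\subsection{Limits}

An \emph{arc} in an affine subspace $S\subset B$ is a holomorphic germ $\eps\mapsto b(\eps)\in S$ with $b(\eps)\in B^\circ$ for $\eps\neq0$. Write $A_{\lim}$ for the abelian part of the semistable reduction of $A_{b(\eps)}$. Its first cohomology is the graded piece of weight one of the limit mixed Hodge structure.

\begin{lem}\label{lem:specialization}
Let $\cC$ be $\cP$ or $\cE$, and let $\kappa\in\cK$. Suppose that $[A_b]+\kappa\in\cC$ on a subset of $S\cap B^\circ$ of positive measure in $S$. Then $[A_{\lim}]+\kappa\in\cC$ for every arc in $S$.
\end{lem}

\begin{proof}
Write $\kappa=[R]-[R']$. Call an abelian variety $A'$ over an algebraically closed extension of $\C$ \emph{admissible} if $A'\times R$ is isogenous to $P\times R'$, with $P$ of the kind which defines $\cC$. This does not depend on the choice of the algebraically closed field. Triples consisting of a point $b$, the covers defining $P$, and such an isogeny for $A_b$ are parametrized by countably many varieties. One of these dominates $S$, so the geometric generic fiber over $S$ is admissible.

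Admissibility passes to the abelian part of the reduction at a discrete valuation trivial on $\C$. To see this, make a finite extension so that the curves involved have equivariant semistable models. Taking the abelian part is an additive functor on abelian varieties up to isogeny. It sends the Jacobian of a curve to the Jacobian of the normalized special fiber. So a Prym variety gives a Prym variety. A Galois cover of $\CP^1$ specializes to a cover of a tree of lines, so $P(\LL)$ gives a product of generalized Prym varieties of local systems of the same rank on these lines.

Every point of the scheme $S\cap B^\circ$, other than the generic one, is the center of such a valuation of the function field. Hence all geometric fibers are admissible, including the fiber over $\overline{\C((\eps))}$ defined by an arc. Reduce once more at $\eps=0$.
\end{proof}

\subsection{Multiplication of sections}

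For spaces $U,V$ of sections of line bundles on a curve, $U\cdot V$ denotes the span of their products.

\begin{lem}\label{lem:mult}
Let $L$ be a line bundle of degree at least $2g-2$ on a smooth connected projective curve $\Gamma$ of genus $g$. Let $U\subset V=H^0(\Gamma,L)$ have codimension $6$. Then
\[
\dim\,(V\cdot V)/(U\cdot V)\leq18 .
\]
\end{lem}

\begin{proof}
Put $n=\dim V$ and $q=\dim U=n-6$, and let $\nu$ be the dimension to be bounded. Riemann--Roch gives $g-1\leq n$ and $\deg L\leq n+g-1\leq2n$. Since $L^2$ is nonspecial,
\[
\dim V\cdot V\leq h^0(L^2)\leq2n+g-1\leq3n .
\]
If $q=0$, then $\nu\leq18$. If $q=1$ or $2$, then $\dim U\cdot V\geq n$ and $\nu\leq2n\leq16$.

Suppose $q\geq3$. Let $\psi:\Gamma\to\Gamma'$ be the map onto the normalization of the image of the map defined by $U$. After removing its base divisor, $U$ is the pullback of a base point free birational system $U'\subset H^0(\Gamma',L')$. Choose a general $s\in U$, and let $H$ be the corresponding divisor on $\Gamma'$. It is reduced and avoids any given finite set. By the general position theorem \cite[Ch.\ III]{ACGH}, its points are in linear general position in a space $\CP^{q-2}$ which they span. Restriction to $\psi^{-1}(H)$ kills $sV$. Thus
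\[
\dim U\cdot V\geq n+\rho,
\]
where $\rho$ is the rank of the restriction of $U\cdot V$ to $\psi^{-1}(H)$.

Let $e$ be the rank of the restriction of $V$ to a general fiber of $\psi$. Choose $q-1$ points of $H$. For each of them, some section in $U'$ is nonzero there and vanishes at the others. Hence $\rho\geq e(q-1)$. There are three cases.

If $e\geq2$, then $\nu\leq2n-2(q-1)=14$.

If $e=1$ and $\deg\psi\geq2$, the moving part of $V$ is also pulled back from $\Gamma'$, from a line bundle of degree at most $n$. Then $\dim V\cdot V\leq2n+1$, and $\nu\leq n+1-(q-1)=8$.

If $\deg\psi=1$, Castelnuovo's bound for points in general position gives $\rho\geq\min(\deg L',2q-3)$, already for $U\cdot U$. Clifford's theorem and Riemann--Roch give $\deg L'\geq\min(2q-2,q+g-1)$. Therefore
\[
\nu\leq n+g-1-\min(2q-3,\,q+g-1)\leq\max(2n-2q+3,\,n-q)=15 . \qedhere
\]
\end{proof}

\subsection{The two obstructions}

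Let $\cA_6$ be the moduli space of principally polarized abelian sixfolds, and $\cM_{17}$ the moduli space of curves of genus $17$.

\begin{prop}\label{prop:obstruction}
Fix $\kappa\in\cK$.
\begin{enumerate}
\item The set of $J\in\cA_6$ with $[J]+\kappa\in\cP$ has measure zero.
\item The set of $\Gamma\in\cM_{17}$ with $[\Jac(\Gamma)]+\kappa\in\cE$ has measure zero.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cN$ be the Siegel space in case (1) and the Teichm\"uller space in case (2). Write $J$ for the abelian variety at a point of $\cN$. Suppose that the set has positive measure. After discarding a null set, we may assume that $\End(J)=\Z$ and that $J$ does not occur in $\kappa$. Then $\kappa$ is effective, and $J$ occurs in just one factor $P$ of the given product. So $P$ is isogenous to $J\times R$, where $R$ belongs to a finite list depending only on $\kappa$. In case (1), $P$ is a Jacobian or the Prym variety of a connected double cover. In case (2), $P=P(\LL)$ for a single local system.

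There are countably many topological types for $P$. Each is parametrized by the Teichm\"uller space $\cT$ of the pointed base curve. Fix a type, a variety $R$, and a linear isomorphism
\[
H^1(P,\Q)\cong H^1(J,\Q)\oplus H^1(R,\Q).
\]
The locus in $\cT\times\cN$ where this respects the Hodge structures is analytic. Stratify all these loci by manifolds. By Sard's theorem, some stratum $Z$ maps submersively to $\cN$ at a point where $J$ has the properties above. We work at that point.

Write $V=H^{1,0}(P)=V_J\oplus U$, with $U=H^{1,0}(R)$. The factors $J$ and $R$ are orthogonal for the polarization of $P$, which restricts on $J$ to a multiple of the principal polarization. For a tangent vector $v$ to $Z$, the derivative of the period map of $P$ is a symmetric form $\beta_v$ on $V$. It vanishes on $U\times V$, because $R$ is constant. On $V_J$ it is a fixed nonzero multiple of the derivative of the period map of $J$. By the usual formula for curves,
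\begin{equation}\label{eq:ivhs}
\beta_v(s,s')=\langle v,\,s\cdot s'\rangle
\end{equation}
is the pairing of the Kodaira--Spencer class with the quadratic differential $s\cdot s'$. For $P(\LL)$, this product is formed with an invariant inner product on $\LL$.

\smallskip
\noindent\emph{Case (1).} Here $V=H^0(\Gamma,L)$ on the base curve $\Gamma$. Either $L=K_\Gamma$, or $L=K_\Gamma\otimes\eta$ where $\eta^2$ is the line bundle of the branch divisor. By \eqref{eq:ivhs}, each $\beta_v$ is a linear functional on $(V\cdot V)/(U\cdot V)$. These functionals span a space of dimension $\dim\cA_6=21$. This contradicts Lemma \ref{lem:mult}.

\smallskip
\noindent\emph{Case (2).} Here $V=H^0(\CP^1,\cW)$, where $\cW=(\pi_*K_{\widetilde X}\otimes L)^H$ is a vector bundle of rank at most $8$, and $\pi$ is the Galois cover. Let $w$ be the coordinate on $\CP^1$, and put $V_\infty=H^0(\cW(-\infty))$. The subspaces $V_\infty$ and $(w-c)V_\infty$, for $c\in\C$, have codimension at most $8$ in $V$. So their images under the projection $\pr:V\to V_J=H^0(\Gamma,K_\Gamma)$ have dimension at least $9$.

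For $s,s'\in V_\infty$ we have $(ws)\cdot s'=s\cdot(ws')$. By \eqref{eq:ivhs}, the quadratic differential
\[
\pr(ws)\pr(s')-\pr(s)\pr(ws')
\]
on $\Gamma$ pairs to zero with all of $H^1(\Gamma,T_\Gamma)$, so it vanishes. Hence there is a rational function $\varphi$ on $\Gamma$ with $\pr(ws)=\varphi\pr(s)$ for all $s\in V_\infty$. It is not constant, because $\pr((w-c)V_\infty)\neq0$ for every $c$.

Let $D$ be the polar divisor of $\varphi$. Then $h^0(D)\geq2$ and $\pr(V_\infty)\subset H^0(K_\Gamma-D)$. Riemann--Roch gives $h^0(D)\geq\deg D-7$. Subtracting $h^0(D)-2$ points produces a pencil of degree at most $9$. We may assume that $\Gamma$ is general, and then no such pencil exists by the Brill--Noether theorem \cite[Ch.\ V]{ACGH}: the Brill--Noether number is $17-2(17-9+1)=-1$.
\end{proof}

\section{Bubbles}\label{sec:bubbles}

In this section we construct the local models which will be inserted into our examples. Throughout, $(\Phi,k)$ is $(E_6,2)$ or $(A_9,3)$. Let $W$ be the Weyl group of $\Phi$ and $\fh$ its reflection representation, of rank $r$. The semiuniversal deformations of the two simple surface singularities are
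\begin{align*}
G_{E_6}(x,y,z;p)&=x^2+y^3+z^4+p_2yz^2+p_5yz+p_6z^2+p_8y+p_9z+p_{12},\\
G_{A_9}(x,y,z;p)&=x^2+y^2+z^{10}+p_2z^8+p_3z^7+\dots+p_{10}.
\end{align*}
The parameter space is $\fh/W$, with $p_d$ a basic invariant of degree $d$. The second cohomology of the smooth fibers is the reflection local system, and has Hodge type $(1,1)$ \cite{Slodowy}. The discriminant $\delta(p)$ pulls back to $\prod_{\alpha\in\Phi}\alpha$ on $\fh$.

\begin{defn}
A \emph{bubble} of type $\Phi$ is a polynomial map $Q=(Q_d):\C\to\fh/W$ such that
\begin{enumerate}
\item $\deg Q_d\leq kd$, and the \emph{leading vector} $\ell$, formed by the coefficients of $w^{kd}$ in $Q_d(w)$, satisfies $\delta(\ell)\neq0$;
\item every zero of $\delta\circ Q$ has multiplicity at most $2$, and is mapped by $Q$ to a smooth point of $\{\delta=0\}$.
\end{enumerate}
We write $\LL_Q$ for the pullback of the reflection local system, and set $Q^\eps_d(w)=\eps^{kd}Q_d(w/\eps)$.
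\end{defn}

The polynomial $Q^\eps_d$ is homogeneous of degree $kd$ in $(w,\eps)$. Its value $Q_d^0=\ell_dw^{kd}$ at $\eps=0$ depends only on the leading vector.

We use the following result \cite[Theorem 0.1 and \S1]{ADFIO}; the irreducibility is due to Kanev \cite{Kanev}.

\begin{thm}[Alexeev--Donagi--Farkas--Izadi--Ortega]\label{thm:ADFIO}
The Hurwitz space of connected $W(E_6)$-covers of $\CP^1$ with $24$ branch points, each with a reflection as local monodromy, is irreducible. The Prym--Tyurin map from this space to $\cA_6$ is dominant.
\end{thm}

The Prym--Tyurin variety of such a cover is isogenous to $P(\LL)$ for the reflection local system $\LL$.

\begin{prop}\label{prop:bubbles}\hfill
\begin{enumerate}
\item There are a vector $\ell$ and a nonempty open set $\cU\subset\cA_6$ such that every $J\in\cU$ is isogenous to $P(\LL_Q)$ for a bubble $Q$ of type $E_6$ with leading vector $\ell$.
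\item The same holds for bubbles of type $A_9$ and the Jacobians of the curves in a nonempty open set $\cU\subset\cM_{17}$.
\end{enumerate}
\end{prop}

\begin{proof}
For a $W$-cover $\pi:\widetilde X\to\CP^1$, put $\cV=(\pi_*\cO\otimes\fh)^W$.

\smallskip
\noindent\emph{Step 1: covers with $H^1(\cV(k-1))=0$.} Take $(e_1,\dots,e_r)=(2,\dots,2)$ for $E_6$ and $(3,\dots,3,2)$ for $A_9$. Choose disjoint disks in $\C$, with $e_i$ of them labelled by the simple root $\alpha_i$. Over such a disk, with center $c$, take the $W$-cover induced from the double cover $\tau^2=(w-c)^2-\sigma$, whose deck transformation is the reflection in $\alpha_i$. For small $\sigma$ this is trivial near the boundary, and we glue it to the trivial cover of the complement of the disks.

This is a flat family in $\sigma$. For $\sigma\neq0$ the cover is smooth and connected, with $2\sum e_i$ branch points. For $\sigma=0$, the sections of $\cV$ are the $\fh$-valued functions whose $\alpha_i$-component vanishes at the $e_i$ corresponding centers. So $\cV=\bigoplus\cO(-e_i)$. By semicontinuity, $H^1(\cV(k-1))=0$ for small $\sigma\neq0$.

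In type $E_6$ there are $24$ branch points. By Theorem \ref{thm:ADFIO}, after moving them slightly, the map from the Hurwitz space to $\cA_6$ is open near our cover. In type $A_9$ there are $52$ branch points. The associated cover $\rho:\Gamma\to\CP^1$ of degree $10$ has genus $17$, and $\Jac(\Gamma)$ is isogenous to the generalized Prym variety. Since $\rho_*\cO=\cO\oplus\cV$, we have $H^1(\rho^*T_{\CP^1})=H^1(\cV(2))=0$. Hence every small deformation of $\Gamma$ comes from a deformation of $\rho$.

\smallskip
\noindent\emph{Step 2: from covers to bubbles.} The bundle $\cV(k)$ is globally generated. A section is an equivariant meromorphic map $\phi:\widetilde X\to\fh$, with poles of order at most $k$ over $\infty$ and no others. We claim that, for general $\phi$, the leading coefficient at $\infty$ is regular and $\prod_{\alpha>0}\alpha(\phi)$ has only simple zeros on $\widetilde X$.

At a ramification point fixed by the reflection in $\alpha$, choose a coordinate $\tau$ on which this reflection acts by $-1$. Then
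\[
\phi=\phi_+(\tau^2)+\tau\phi_-(\tau^2)\,\alpha^\vee,\qquad\alpha(\phi_+)=0,
\]
and the pair $(\phi_+(0),\phi_-(0))$ can be prescribed freely. So for general $\phi$, the function $\alpha(\phi)$ has a simple zero there and no other positive root vanishes. At all other points the value of $\phi$, or its leading coefficient over $\infty$, can be prescribed freely. The vanishing of two positive roots at a point is thus a condition of codimension two, and does not occur for general $\phi$. Each $\alpha(\phi)$ has simple zeros by Bertini's theorem. This proves the claim.

The claim says that the map $Q:\C\to\fh/W$ induced by $\phi$ is a bubble, and $\LL_Q$ is the local system of $\pi$. As the cover varies slightly, $H^0(\cV(k))$ forms a vector bundle and evaluation at $\infty$ stays surjective. So $\phi$ extends to nearby covers with the same leading coefficient. Having simple zeros is an open condition, and the proposition follows.
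\end{proof}

\section{Quiver systems of type \texorpdfstring{$E$}{E}}\label{sec:quiver}

In this section we recall the Seiberg--Witten systems of the massless conformal quivers from \cite{NP}, following earlier work in \cite{KMV}. We check that they are conical systems, and then prove Theorem \ref{thm:introquiver}.

\subsection{Description of the systems}

Let $T$ be a maximal torus of the simply connected group of type $E_r$, for $r=6,7,8$. In this section $W$, $\fh$ and $\Lambda$ denote its Weyl group, Cartan subalgebra and coroot lattice. There are two cases.

\begin{itemize}
\item \emph{Finite type.} Let $I$ be the set of nodes of the Dynkin diagram. Put $Y=T$, and let $\varpi:Y\to\C^I$ be given by the fundamental characters $\chi_i$. The ranks $v_i$ are positive integers such that $\mu=\sum v_i\alpha_i^\vee$ is dominant.
\item \emph{Affine type.} Let $I$ be the set of nodes of the affine diagram, with marks $n_i$. Fix an elliptic curve $E$. Let $Y$ be the complement of the zero section in the inverse of the basic $W$-invariant ample line bundle on $E\otimes\Lambda$. Invariant theta functions give a map $\varpi:Y\to\C^I\setminus\{0\}$, whose components have weights $n_i$ along the fibers of $Y$. The ranks are $v_i=Nn_i$ for an integer $N$.
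\end{itemize}
In both cases $\varpi$ is the quotient by $W$; in affine type this is Looijenga's theorem \cite{Looijenga}. Let $\fd$ be a reduced equation of the branch divisor. Let $\theta$ be the $\fh$-valued Maurer--Cartan form of $T$, respectively the pullback to $Y$ of that of $E\otimes\Lambda$.

Fix \emph{couplings} $c\in\C^I$ with $\fd(c)\neq0$, and assume that all $v_i\geq57$. The base $B$ is the space of polynomial maps $f:\C\to\C^I$ of the form
\[
f_i(\zeta)=c_i+\sum_{j=2}^{v_i}u_{i,j}\zeta^j,\qquad\text{with $u_{i,j}$ of weight $j$.}
\]
Our $\zeta$ is the inverse of the coordinate $x$ of \cite{NP}. Pulling back $\varpi$ by $f$ gives a $W$-cover $\widetilde C_f\to\CP^1$, with reflection local system $\LL_f$. The Seiberg--Witten differential is $\lambda=\theta/\zeta$.

In finite type put $A_f=P(\LL_f)$. In affine type, $\theta$ and $\bar\theta$ span a constant Hodge substructure $H^1(E)\subset H^1(P(\LL_f))$, and we let $A_f\subset P(\LL_f)$ be the abelian subvariety whose first cohomology is the quotient.

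\begin{lem}\label{lem:infinity}
There is a nonempty Zariski open set $O\subset\C^I$, invariant under scaling with weights $v_i$, with the following property. If $(u_{i,v_i})_i\in O$, then $\fd\circ f$ has degree $2\sum v_i$, and the cover is unramified at $\infty$.
\end{lem}

\begin{proof}
Put $z=1/\zeta$. In finite type, write $t=\zeta^\mu t_1\in T$. The function $z^{v_i}\chi_i(\zeta^\mu t_1)$ is a polynomial in $z$. At $z=0$ it is the character, with the same highest weight, of the Levi subgroup centralizing $\mu$. These characters define the quotient of $T$ by the Weyl group of the Levi subgroup, which is \'etale at the elements that are regular in this subgroup. Let $O$ be the image of these elements. By the implicit function theorem, the equation $\varpi(t)=f(\zeta)$ has a solution with $t_1$ holomorphic in $(z,f)$ near $z=0$. So the Galois cover is unramified there. Since $\fd\circ\varpi=\prod_\alpha(1-e^\alpha)$, the degree is $\sum_{\alpha>0}\langle\alpha,\mu\rangle=2\sum v_i$.

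In affine type, the Jacobian of $\varpi$ with respect to the invariant volume form of $Y$ has weight $\sum n_i$, and its square is $\fd\circ\varpi$. So $\fd$ is weighted homogeneous of degree $2\sum n_i$. Take $O=\{\fd\neq0\}$. Near $\infty$ the cover is also the pullback by the holomorphic map $(z^{v_i}f_i(1/z))_i$, which takes the value $(u_{i,v_i})_i$ at $z=0$.
\end{proof}

Let $B^\circ$ be the set of $f$ with leading coefficients in $O$ for which $\fd\circ f$ has only simple zeros. The next lemma shows that $B^\circ$ meets every slice.

\begin{lem}\label{lem:transverse}
Let $f^\flat\in B$, and let $q(\zeta)$ be a nonzero polynomial divisible by $\zeta^2$ with $\deg q\leq56$. A general $f\in B$ with $f\equiv f^\flat\bmod q$ has leading coefficients in $O$, and $\fd\circ f$ has only simple zeros outside $\{q=0\}$.
\end{lem}

\begin{proof}
Since $v_i>\deg q$, the leading coefficients can be prescribed freely. So can the $1$-jet of $f$ at any point where $q\neq0$. As $\fd$ is reduced, a multiple zero at such a point is a condition of codimension two.
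\end{proof}

\begin{prop}
These data form a conical system of dimension $\sum(v_i-1)$.
\end{prop}

\begin{proof}
Replacing $f(\zeta)$ by $f(s\zeta)$ gives an isomorphic cover and multiplies $\lambda$ by $s$. Since $f'(0)=0$, the form $\theta$ vanishes over $\zeta=0$. It has at most simple poles over $\infty$. So $\lambda$ is holomorphic. Differentiate at fixed $\zeta$ in a direction $\xi\in T_fB$. Modulo exact forms,
\[
\nabla_\xi\lambda=\eta_\xi:=\theta(\del_\xi)\,\frac{d\zeta}{\zeta^2}.
\]
The function $\theta(\del_\xi)$ vanishes to order two over $0$, and is bounded over $\infty$ by the proof of Lemma \ref{lem:infinity}. It has at most simple poles at the ramification points, where $d\zeta$ vanishes. So $\eta_\xi$ is holomorphic.

In finite type, $\eta_\xi=0$ clearly implies $\xi=0$. In affine type, suppose that $\eta_\xi=a\theta$ with $a\in\C$. Then $\zeta^{-2}\del_\xi-a\del_\zeta$ is tangent to the fibers of $Y$, so
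\[
\zeta^{-2}\del_\xi f_i-af_i'=\gamma(\zeta)\,n_if_i\qquad(i\in I)
\]
for a rational function $\gamma$. The $f_i$ have no common zero, because the origin is a singular point of $\{\fd=0\}$. Hence $\gamma$ is a polynomial. Comparing degrees at an index with $\deg f_i=v_i$ gives $\gamma=0$ and then $a=0$. So $\xi=0$.

It remains to count dimensions. Suppose that $\LL_f$ has a nonzero invariant vector. Then some nontrivial homomorphism $T\to\C^\times$, respectively $E\otimes\Lambda\to E$, is single valued along a lift of $f$. It gives a nowhere vanishing polynomial, respectively a map $\CP^1\to E$, and so it is constant. This confines $f(1)$ to a countable union of hypersurfaces. Since $f(1)$ is arbitrary and $B^\circ$ is connected, $\LL_f$ has no invariants for any $f\in B^\circ$. The Euler characteristic now gives $2\dim P(\LL_f)=2\sum v_i-2r$. In both cases $\dim A_f=\sum v_i-|I|=\dim B$.
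\end{proof}

\subsection{Inserting a bubble}

\begin{thm}\label{thm:quiver}
If all $v_i\geq57$, the conical system above is not of Hitchin type.
\end{thm}

\begin{proof}
Suppose that it is, and let $S$ and $\kappa$ be given by Proposition \ref{prop:slice}. The slice $S$ consists of the $f\in B$ with a given $30$-jet at $\zeta=0$.

Choose a point of $Y$ whose stabilizer is the standard parabolic subgroup $W(E_6)$. Such points exist near any fixed point of $W$. Linearizing the action there gives a chart $\Psi(p,p')$ on $\C^I$, with $p=(p_d)$ the basic invariants of $E_6$, in which $\varpi$ is induced from the quotient map of the reflection representation of $E_6$. In this chart $\fd$ is $\delta(p)$ times a unit.

Take $\ell$ and $\cU$ from Proposition \ref{prop:bubbles}(1), and let $Q$ be a bubble with leading vector $\ell$. Let $j^\eps$ be the $24$-jet at $\zeta=1$ of $\Psi(Q^\eps(\zeta-1),0)$. The jet $j^0$ depends only on $\ell$. Apply Lemma \ref{lem:transverse} with $q=\zeta^{31}(\zeta-1)^{25}$. We obtain $f^0\in S$, \emph{independent of $Q$}, with $24$-jet $j^0$ at $1$ and leading coefficients in $O$, such that $\fd\circ f^0$ has only simple zeros away from $1$. Put
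\[
f^\eps=f^0+\zeta^{31}r^\eps(\zeta)+\eps^{25}\dot f .
\]
Here $r^\eps$ is the polynomial map of degree at most $24$ for which the sum of the first two terms has jet $j^\eps$. It is holomorphic in $\eps$, and $r^0=0$. The vector $\dot f$ is parallel to $S$, and is chosen so that $f^\eps\in B^\circ$ for one small value of $\eps$. Then $f^\eps\in B^\circ$ for all small $\eps\neq0$, so this is an arc in $S$.

Near $\zeta=1$ we have
\[
p_d(f^\eps(\zeta))=Q_d^\eps(\zeta-1)+O\bigl(|\zeta-1|^{25}+|\eps|^{25}\bigr).
\]
Since $2d\leq24$, the functions $\eps^{-2d}p_d(f^\eps(1+\eps w))$ converge to $Q_d(w)$ locally uniformly. Moreover $\fd\circ f^0$ vanishes at $1$ to order exactly $144=\deg(\delta\circ Q)$. So the branch points which tend to $1$ converge, in the coordinate $w$, to the zeros of $\delta\circ Q$.

After a base change, the covers therefore converge to an admissible cover of a tree of lines with three kinds of components:
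\begin{itemize}
\item the $\zeta$-line, with local system $\LL_{f^0}$;
\item the $w$-line, with the sum of $\LL_Q$ and a trivial local system;
\item one line for each double zero of $\delta\circ Q$, on which the cover is induced from a double cover with two branch points.
\end{itemize}
Trivial local systems on a line contribute nothing to $A_{\lim}$. Neither do the components of the third kind, since their covers are rational. Hence
\[
[A_{\lim}]=[P(\LL_Q)]+\kappa_1,
\]
where $\kappa_1=[P(\LL_{f^0})]$ in finite type and $\kappa_1=[P(\LL_{f^0})]-[E]$ in affine type. This class does not depend on $Q$. By Lemma \ref{lem:specialization}, $[J]+\kappa_1+\kappa\in\cP$ for every $J$ in the open set $\cU\subset\cA_6$. This contradicts Proposition \ref{prop:obstruction}(1).
\end{proof}

\section{The system of \texorpdfstring{$x^2+y^3+z^7+w^{41}$}{a Brieskorn-Pham singularity}}\label{sec:BP}

In this section we prove Theorem \ref{thm:introBP}. The new feature is that one system contains bubbles of both types.

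\subsection{Description of the system}

Give $(x,y,z,w)$ the weights $(861,574,246,42)$. Then $x^2+y^3+z^7+w^{41}$ has weight $1722$, and $\mathrm{vol}=dx\,dy\,dz\,dw$ has weight $1723$. The Milnor algebra has the basis of $480$ monomials $m=y^ez^iw^j$ with $e\leq1$, $i\leq5$, $j\leq39$. Their weights $\wt m$ are even and symmetric about $1721$. So exactly $240$ of them have $\wt m\leq1720$. Let $B=\C^{240}$ parametrize the polynomials
\[
F_u=x^2+y^3+z^7+w^{41}+\sum_{\wt m\leq1720}u_m\,m,\qquad\text{with $u_m$ of weight }1722-\wt m .
\]
Let $X_u=\{F_u=0\}\subset\C^4$, and let $B^\circ$ be the set where $X_u$ is smooth. The closure $\overline X_u\subset\mathbb P(861,574,246,42,1)$ is quasi-smooth at infinity for all $u\in B$.

For $u\in B^\circ$ we use the description of the cohomology by the Jacobian ring \cite{Steenbrink}. The groups $H^i(\overline X_u,\Q)$ with $i\neq3$ are of Tate type, and $H^{3,0}=0$. The space $H^{2,1}$ is the part of degree $2\cdot1722-1724=1720$ of the Jacobian ring of the homogenized polynomial. The derivative with respect to the homogenizing variable has degree $1721$, so it plays no role. The quotient by the other four derivatives is free over the polynomials in that variable, on the $480$ monomials. Therefore the classes
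\[
\Res\frac{m\,\mathrm{vol}}{F_u^2},\qquad\wt m\leq1720,
\]
form a basis of $H^{2,1}$. Restriction $H^3(\overline X_u,\Q)\to H^3(X_u,\Q)$ is injective, since the surface at infinity has no first cohomology. Both sides have dimension $480$, so it is an isomorphism.

Let $A_u$ be the intermediate Jacobian, so that $H^1(A_u,\Q)=H^3(\overline X_u,\Q)(1)$. Put $\lambda=\Res(\mathrm{vol}/F_u)$. It has weight $1723-1722=1$, and up to sign its derivatives are the basis above. So this is a conical system.

\begin{rem}
No coordinate has weight $2$. Such a coordinate would give a solution of $287e+123i+21j=860$. Reduction modulo $3$ forces $e=1$, so that $41i+7j=191$. Reduction modulo $7$ forces $i=5$, and then $j<0$.
\end{rem}

\begin{thm}\label{thm:BP}\hfill
\begin{enumerate}
\item This conical system is not of Hitchin type.
\item For every $\kappa\in\cK$, the set of $u\in B^\circ$ with $[A_u]+\kappa\in\cP+\cE$ has measure zero.
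\end{enumerate}
\end{thm}

We first compute limits along arcs, and then construct the two families of arcs needed for the proof.

\subsection{Limits of intermediate Jacobians}

Define the \emph{bubble weights} of $(x,y,z,w,\eps)$ to be $(12,8,6,1,1)$ in type $E_6$ and $(15,15,3,1,1)$ in type $A_9$. For a bubble $Q$, the polynomial $G_\Phi(x,y,z;Q^\eps(w))$ is then homogeneous, of degree $24$ and $30$ respectively.

\begin{lem}\label{lem:threefold}
Fix $\Phi$ and $\ell$. Suppose that for each bubble $Q$ of type $\Phi$ with leading vector $\ell$ we are given an arc $F^\eps$ in $B$, such that
\begin{enumerate}
\item $F^0$ does not depend on $Q$, and $X_0=\{F^0=0\}$ has exactly one singular point $o$;
\item in suitable holomorphic coordinates $(x,y,z,w,\eps)$ centered at $(o,0)$,
\[
F^\eps=G_\Phi(x,y,z;Q^\eps(w))+\text{terms of higher bubble weight.}
\]
\end{enumerate}
Then $[A_{\lim}]-[P(\LL_Q)]$ does not depend on $Q$.
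\end{lem}

\begin{proof}
Blow up the point $(o,0)$ in the total space of the projective family, using the bubble weights. The new central fiber is the disjoint union of $\overline X_0\setminus\{o\}$, the affine threefold
\[
Z=\{G_\Phi(x,y,z;Q(w))=0\}\subset\C^4,
\]
and the weighted projective surface $D=\{G_\Phi(x,y,z;Q^0(w))=0\}$ along which their closures meet. We describe the nearby cycles on each piece.

Along $\overline X_0\setminus\{o\}$ the family is locally trivial. Since $\delta(\ell)\neq0$, the equation of $D$ has an isolated singularity. Since $\eps$ has weight one, the family near $D$ is then a finite quotient of one with local equation $\eps=\eps_1\eps_2$, on which the group acts by opposite characters on $\eps_1$ and $\eps_2$. So the cohomology sheaves of the nearby cycles on $D$ are the constant sheaves $\Q$ and $\Q(-1)$. Finally, $Z$ is smooth except for one ordinary node over each double zero of $\delta\circ Q$. Each node adds a vanishing cohomology group of rank one, which is necessarily of Tate type.

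Euler characteristics of nearby cycles are additive over strata in the Grothendieck group of mixed Hodge structures \cite{Saito}. Writing $\chi_c$ for the class of compactly supported cohomology, we obtain, modulo Tate classes,
\[
-[H^3_{\lim}]\equiv\chi_c(\overline X_0\setminus\{o\})+(1-[\Q(-1)])\,\chi_c(D)+\chi_c(Z).
\]
The first two terms do not depend on $Q$. For the third, project $Z$ to the $w$-line. All fibers have cohomology of Tate type. The smooth fibers have $H^4_c=\Q(-2)$ and $H^2_c=\LL_Q(-1)$, and no other compactly supported cohomology. Hence
\[
\chi_c(Z)\equiv-[H^1(\CP^1,j_*\LL_Q)(-1)].
\]
Taking the parts of weight three proves the lemma.
\end{proof}

\subsection{Bubbles of type \texorpdfstring{$E_6$}{E6}}

\begin{prop}\label{prop:E6arcs}
For $\Phi=E_6$ and any $\ell$ with $\delta(\ell)\neq0$, every slice contains arcs as in Lemma \ref{lem:threefold}.
\end{prop}

\begin{proof}
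A slice fixes the coefficients $u_m$ with $\wt m\geq1692$. Using these values, put
\[
F^\eps=G_{E_6}(x,y,z;Q^\eps(w))+z^7+w^{41}+\sum_{\wt m\geq1692}u_m\,m+\alpha z^5+\beta w^{25}+\gamma\eps^{25}.
\]
Apart from $x^2$ and $y^3$, every monomial in the first term divides one of
\[
z^4,\quad yz^2w^4,\quad yzw^{10},\quad z^2w^{12},\quad yw^{16},\quad zw^{18},\quad w^{24}.
\]
These, together with $z^5$ and $w^{25}$, have $\wt\leq1246$. So $F^\eps$ lies in the slice.

If $m=y^ez^iw^j$ has $\wt m\geq1692$, then $246i+42j\geq1118$, and so $6i+j>26$. Thus all terms after the first have bubble weight greater than $24$, which is condition (2).

Choose $\alpha$ and $\beta$ general, independently of $Q$. By Bertini's theorem, the singular points of $X_0$ lie in $\{z=w=0\}$. There $F^0$ restricts to $x^2+y^3$, so the origin is the only one. Finally, for each $Q$, choose $\gamma$ so that $\{F^\eps=0\}$ is smooth for one nonzero value of $\eps$. It is then smooth for all small $\eps\neq0$.
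\end{proof}

\subsection{Bubbles of type \texorpdfstring{$A_9$}{A9}}

We need a surface with an $A_9$ singularity. Put
\begin{align*}
q_4&=1+2z^2-12z^3-11z^4,\\
q_7&=1+3z^2-18z^3-15z^4-18z^5+37z^6+108z^7,\\
F_*&=x^2+y^3-3q_4(z)\,y+2q_7(z),
\end{align*}
and let
\[
(m_1,\dots,m_9)=(1,\ z,\ z^2,\ y,\ z^3,\ yz,\ z^4,\ yz^2,\ z^5).
\]

\begin{lem}\label{lem:A9surface}
The surface $\{F_*=0\}$ has exactly one singular point, $(0,1,0)$, and it is of type $A_9$. The local Milnor algebra is $\C[z]/(z^9)$. For each $n\leq9$, the classes of $m_1,\dots,m_n$ form a basis of its quotient $\C[z]/(z^n)$.
\end{lem}

\begin{proof}
Expansion gives
\[
q_4^3-q_7^2=-108\,z^{10}\,(108z^4+74z^3-11z^2-2z-6).
\]
Modulo $5$, the quartic is a unit times $z^4+3z^3+3z^2+z+3$. This does not vanish at $\pm1$, and its derivative is $-(z+1)^2(z-1)$. So the quartic has simple roots. Singular points lie over multiple roots of $q_4^3-q_7^2$, hence over $z=0$, where $F_*=x^2+(y-1)^2(y+2)$.

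Near $(0,1,0)$, the critical locus in the variables $x,y$ is given by $x=0$ and $y=\eta(z)$, where
\[
\eta=\sqrt{q_4}=1+z^2-6z^3-6z^4+6z^5-12z^6-42z^7+30z^8+\cdots .
\]
Along it $F_*=2(q_7-\eta^3)$, which vanishes to order exactly $10$. So the point is of type $A_9$, and its Milnor algebra is $\C[z]/(z^9)$ with $y=\eta$.

The last assertion is clear for $n\leq3$. For $n=4,\dots,9$, eliminate the powers of $z$ and divide the coefficients of $\eta$ by $6$. The determinants which remain are, in order, $-1$, $-1$, and
\[
\begin{vmatrix}-1&1\\-1&-1\end{vmatrix}=2,\quad
\begin{vmatrix}1&-2\\-1&1\end{vmatrix}=-1,\quad
\begin{vmatrix}1&-2&-7\\-1&1&-2\\-1&-1&1\end{vmatrix}=-21,\quad
\begin{vmatrix}-2&-7&5\\1&-2&-7\\-1&1&-2\end{vmatrix}=-90 . \qedhere
\]
\end{proof}

\begin{prop}\label{prop:A9arcs}
For $\Phi=A_9$ and any $\ell$ with $\delta(\ell)\neq0$, the space $B$ contains arcs as in Lemma \ref{lem:threefold}.
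\end{prop}

\begin{proof}
By Lemma \ref{lem:A9surface}, the unfolding $F_*+\sum t_nm_n$ is miniversal at the singular point. In local coordinates depending holomorphically on $t$, it therefore equals $G_{A_9}(x',y',z';p(t))$, where $t\mapsto p(t)$ is a local biholomorphism. The differential of this map at $0$ expresses the $m_n$ in the basis $1,z',\dots,z'^8$ of the Milnor algebra. So the lemma also shows that the matrices
\begin{equation}\label{eq:minors}
\frac{\del(p_{10},\dots,p_{11-n})}{\del(t_1,\dots,t_n)},\qquad n=1,\dots,9,
\end{equation}
are invertible near $t=0$.

We claim that there are polynomials $t_n^\eps(w)$ of degree at most $3(11-n)$, holomorphic in $\eps$, with
\begin{equation}\label{eq:jets}
p_d(t^\eps(w))\equiv Q^\eps_d(w)\mod w^{3d+1},\qquad d=2,\dots,10 .
\end{equation}
The constant terms are $t^\eps(0)=p^{-1}(Q^\eps(0))$. For $1\leq j\leq30$, let $n\leq9$ be the largest index with $3(11-n)\geq j$. At order $w^j$, the unknowns are the coefficients in $t_1,\dots,t_n$, and the conditions concern $p_{10},\dots,p_{11-n}$. Given the lower order coefficients, this is a linear system with matrix \eqref{eq:minors}. The claim follows by induction on $j$. The solution $t^0$ depends only on $\ell$, and $t^0(0)=0$.

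Now put
\[
F^\eps=F_*+\sum_{n=1}^9t^\eps_n(w)\,m_n+w^{41}+\beta w^{31}+\gamma\eps^{31}.
\]
Each $m_nw^{3(11-n)}$ has $\wt\leq1500$, and $\wt(yz^4)=1558$. An affine change of $z$ makes $2q_7$ monic with no $z^6$ term, and replaces each monomial by a combination of its divisors. After this change, $F^\eps$ lies in $B$.

The last three terms of $F^\eps$ change $t_1$ by terms of bubble weight at least $31$. So \eqref{eq:jets} gives condition (2) of Lemma \ref{lem:threefold}, in the coordinates $(x',y',z',w,\eps)$. Choose $\beta$ general, independently of $Q$. By Bertini's theorem, the singular points of $X_0$ lie in $\{w=0\}$. There $F^0$ restricts to $F_*$, so condition (1) follows from Lemma \ref{lem:A9surface}. Choose $\gamma$ as in the proof of Proposition \ref{prop:E6arcs}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BP}}

\begin{proof}
Combine Lemma \ref{lem:threefold} with Propositions \ref{prop:bubbles}, \ref{prop:E6arcs} and \ref{prop:A9arcs}. Every slice contains arcs with $[A_{\lim}]=[J]+\kappa_1$, where $J$ ranges over an open subset of $\cA_6$ and $\kappa_1$ depends only on the slice. Also, $B$ contains arcs with $[A_{\lim}]=[\Jac(\Gamma)]+\kappa_2$, where $\Gamma$ ranges over an open subset of $\cM_{17}$ and $\kappa_2$ is fixed. By Lemma \ref{lem:specialization} and Proposition \ref{prop:obstruction}, the following hold for every $\kappa\in\cK$:
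\begin{enumerate}
\item[(a)] the set where $[A_u]+\kappa\in\cP$ has measure zero in every slice, and in $B$;
\item[(b)] the set where $[A_u]+\kappa\in\cE$ has measure zero in $B$.
\end{enumerate}
Part (1) of the theorem follows from (a) and Proposition \ref{prop:slice}.

For part (2), note that $B$ contains the deformations by $1$, $y$, $z$ and $w$. A general linear term gives a Morsification, and varying the constant term gives a line in $B$ with $480$ nodal fibers. The vanishing cycles span $H_3(X_u,\Q)$ and are conjugate up to sign under the monodromy \cite[\S\S2--3]{AGV}. The intersection form is nondegenerate, so the monodromy is Zariski dense in the symplectic group \cite[(5.10)--(5.11)]{Deligne}. Hence, for almost every $u$, the variety $A_u$ is simple and does not occur in $\kappa$.

Suppose that, for such a $u$, we have $[A_u]+\kappa=[P]+[P']$ with $[P]\in\cP$ and $[P']\in\cE$. Then $\kappa$ is effective, and one of the two summands equals $[A_u]+\kappa'$ with $0\leq\kappa'\leq\kappa$. There are only finitely many such $\kappa'$. So part (2) follows from (a) and (b).
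\end{proof}

\end{document}
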